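# The 2-cluster category and the quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Hall algebra of the 2-cluster category of a hereditary algebra over a finite field becomes the Drinfeld double of the Ringel–Hall algebra once we adjoin inverses and square roots of the elements of one cluster. In Dynkin type this is the whole quantum group. We also determine the corresponding algebra for the $m$-cluster category, for every even $m$.

&nbsp;

Let $\Phi$ be a root system of rank $n$, with Lie algebra $\mathfrak g$. For each $m\geq1$, Fomin and Reading [FR] construct a simplicial complex whose facets are called *$m$-clusters*. Its vertices are the negative simple roots and $m$ coloured copies of $\Phi^+$. Thomas [Th] and Zhu [Z] identified these vertices with the indecomposables of the *$m$-cluster category* $\mathcal C_m=\mathcal D^b(\Lambda)/\tau^{-1}[m]$, where $\Lambda$ is a hereditary algebra of type $\Phi$.

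When $m=1$, there is an algebra behind this combinatorics, namely the cluster algebra [FZ], and it can be recovered from the category [CK]. For $m\geq2$, the complex was defined without any algebra. Notice, however, that for $m=2$ the number of vertices is
$$2|\Phi^+|+n=\dim\mathfrak g .$$
Our aim is to show that the algebra behind the 2-clusters is the quantum group $U_v(\mathfrak g)$.

Let $\Lambda$ be any finite dimensional hereditary algebra over $\mathbb F_q$, and let $v=\sqrt q$. For $m$ even, $\mathcal C_m$ is Calabi–Yau of odd dimension. Following Gorsky and Haiden [GH], it therefore has a Hall algebra $\mathcal H_m$, with a basis $x_X$ indexed by the isomorphism classes of objects. The $n$ objects which play the role of the negative simple roots give commuting elements $t_1,\dots,t_n$. We show:

**Theorem 1.** *The algebra $\mathcal H_2[t_1^{\pm1/2},\dots,t_n^{\pm1/2}]$ is isomorphic to the reduced Drinfeld double $U(\Lambda)$ of the Ringel–Hall algebra of $\Lambda$. If $\Lambda$ is representation-finite, it is $U_v(\mathfrak g)$. In general, the $t_i^{\pm1/2}$ and the $x_X$ with $X$ rigid and indecomposable generate the quantum Kac–Moody algebra $U_v(\mathfrak g)$.*

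The Cartan part of $U(\Lambda)$ is specified in the next section. Theorem 1 is deduced from a result for all even $m$:

**Theorem 2.** *For $m$ even, $\mathcal H_m[t_1^{-1},\dots,t_n^{-1}]$ is generated by a torus of rank $n$ and $m$ copies of the Ringel–Hall algebra, with defining relations* (R1)–(R3) *below.*

The $m$-clusters can be read off from the algebra:

**Theorem 3.** *Let $\Lambda$ be representation-finite and $m$ even. The ordered monomials in the $x_X$ with $X$ indecomposable form a basis of $\mathcal H_m$. The maximal commuting sets of these generators are exactly the $m$-clusters.*

Ringel [R] and Green [Gr] obtained half of the quantum group as a Hall algebra. It is a long-standing problem to obtain the whole of it from a Hall algebra intrinsic to a triangulated category; see [GH] for the history. The expected candidate was the root category $\mathcal D^b(\Lambda)/[2]$, which does give $\mathfrak g$ [PX]. Bridgeland [Br] obtained the quantum group, and Yanagida [Y] the whole double, by using the exact category of 2-periodic complexes and inverting the acyclic ones. Qin [Q] gave a geometric version. Gorsky and Haiden obtained the double intrinsically for 1-Calabi–Yau abelian categories, a class which does not contain $\operatorname{mod}\Lambda$.

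Theorem 1 gives a solution for $\operatorname{mod}\Lambda$, with $[2]$ replaced by $\tau^{-1}[2]$. As in [Br], a localization is needed, but the Cartan part now consists of objects of the triangulated category itself. We do not treat odd $m$; for Hall algebras attached to the case $m=1$, see [FuZ].

## Ringel–Hall algebra

We may assume that $\Lambda$ is basic. Write $S_i,P_i,I_i$ for its simple, indecomposable projective and indecomposable injective modules. Dimensions are taken over $\mathbb F_q$, and all Hall algebras are over $\mathbb R$.

Let $L=K_0(\Lambda)$, with Euler form $\langle M,N\rangle=\hom(M,N)-\operatorname{ext}(M,N)$. Let $\alpha_i$ and $\iota_i$ be the classes of $S_i$ and $I_i$. The $\iota_i$ form a basis of $L$. The Serre functor $\nu=\tau[1]$ acts on $L$, and
$$\langle\gamma,\nu\beta\rangle=\langle\beta,\gamma\rangle .$$

The *Ringel–Hall algebra* $\mathcal R$ has a basis $e_M$ indexed by the isomorphism classes of modules, and product
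$$e_M*e_N=v^{\langle M,N\rangle}q^{-\hom(M,N)}\sum_{\eta\in\operatorname{Ext}^1(M,N)}e_{E_\eta},$$
where $E_\eta$ is the middle term of $\eta$. It is graded by $L$. Throughout, $f=\sum f(N)e_N$ and $g=\sum g(M)e_M$ denote homogeneous elements, of degrees $\beta$ and $\gamma$ respectively. Put
$$(f,g)=\sum_M f(M)g(M)\,|\operatorname{Aut}M|,\qquad \chi(f)=v^{\langle\beta,\beta\rangle}\sum_Nf(N).$$

Let $\varphi^N_{AB}$ be the number of submodules of $N$ isomorphic to $B$ with quotient isomorphic to $A$. We call $f$ *cuspidal* if $\beta\neq0$ and
$$\sum_Nf(N)\varphi^N_{AB}=0\quad\text{for all nonzero }A,B.$$
By Riedtmann's formula, this says that $f$ is orthogonal to all the products $e_A*e_B$ with $A,B$ nonzero. Since the form is positive definite, the cuspidal elements generate $\mathcal R$. Each $e_{S_i}$ is cuspidal.

The *reduced Drinfeld double* $U(\Lambda)$ is generated by two copies $f\mapsto f^\pm$ of the algebra $\mathcal R$ and the group algebra of $L$, with basis $K_\lambda$. The relations are
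$$K_\lambda f^\pm=v^{\pm\langle\beta,\lambda\rangle}f^\pm K_\lambda,\qquad [f^-,g^+]=(f,g)\,(K_{\beta+\nu\beta}-K_{-\beta-\nu\beta}),$$
the second being imposed for cuspidal $f$ and $g$.

This is the double of [X], presented by its cuspidal generators as in [SV, DX], with a particular choice of Cartan part. The element $K_{\beta+\nu\beta}$ acts through the symmetrized Euler form and plays the role of the usual $K_\beta$. In finite type the $\iota_i$ are the fundamental weights, so we have the simply connected form. If the symmetrized form has a radical, the corresponding central elements equal 1.

Let $v_i=v^{\langle\alpha_i,\alpha_i\rangle}$, and set
$$E_i=\frac{e_{S_i}^+}{v_i^2-1},\qquad F_i=\frac{-v_i\,e_{S_i}^-}{v_i^2-1}.$$
We quote two results.

(a) The $E_i$, $F_i$ and $K_\lambda$ generate the quantum group $U_v(\mathfrak g)$, where $\mathfrak g$ is the Kac–Moody algebra of the symmetrized Euler form. This is all of $U(\Lambda)$ if $\Lambda$ is representation-finite [R, Gr, SV, DX].

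(b) If $M$ is indecomposable and $\operatorname{Ext}^1(M,M)=0$, then $e_M$ lies in the subalgebra generated by the $e_{S_i}$ [CX, JSX].

## $m$-Cluster category

From now on $m\geq2$ is even, $G=\tau^{-1}[m]$, and $\mathcal C=\mathcal D^b(\Lambda)/G$. By [K], $\mathcal C$ is the homotopy category of a pretriangulated dg category, and the projection from $\mathcal D^b(\Lambda)$ is a triangle functor. There are bifunctorial isomorphisms
$$\operatorname{Ext}^j_{\mathcal C}(X,Y)\cong\operatorname{Ext}_{\mathcal C}^{m+1-j}(Y,X)^*.$$

The category $\mathcal C$ is Hom-finite and Krull–Schmidt [BM+]. Its indecomposables are the $M[k]$, for $M$ an indecomposable module and $0\leq k<m$, together with the objects
$$T_i=I_i[-1]\cong P_i[m].$$
Two objects are *compatible* if $\operatorname{Ext}^j_{\mathcal C}(X,Y)=0$ for $1\le j\le m$. An object is *rigid* if it is compatible with itself. Put
$$\sigma(X,Y)=\sum_{j=1}^m(-1)^j\dim\operatorname{Ext}^j_{\mathcal C}(X,Y).$$
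Because $m$ is even, $\sigma(Y,X)=-\sigma(X,Y)$.

**Lemma 1.** *Let $N$ and $M$ be modules of classes $\beta$ and $\gamma$.*

(a) *For $2-m\leq j\leq m$, we have $\operatorname{Ext}^j_{\mathcal C}(N,M)\cong\operatorname{Ext}^j_\Lambda(N,M)\oplus\operatorname{Ext}^{m+1-j}_\Lambda(M,N)^*$.*

(b) *The $T_i$ are rigid and pairwise compatible. For $0\leq k<m$ and $1\leq j\leq m$, the space $\operatorname{Ext}^j_{\mathcal C}(N[k],T_i)$ has dimension $\langle\beta,\iota_i\rangle$ if $j=k+1$, and is zero otherwise.*

(c) *Let $0\leq l<k<m$ and $s=k-l$. Then $\sigma(N[k],M[l])=(-1)^s\langle\beta,\gamma\rangle$. The space $\operatorname{Ext}^1_{\mathcal C}(N[k],M[l])$ is $\operatorname{Hom}_\Lambda(N,M)$ if $s=1$, and is zero otherwise. The space $\operatorname{Ext}^1_{\mathcal C}(M[l],N[k])$ is $\operatorname{Ext}^1_\Lambda(N,M)^*$ if $s=m-1$, and is zero otherwise.*

*Proof.* We have $\operatorname{Ext}^j_{\mathcal C}(N,M)=\bigoplus_a\operatorname{Hom}(N,G^aM[j])$. For $a\geq1$, the cohomology of $G^aM$ lies in degrees at most $-am$. For $a\leq-1$, it lies in degrees at least $-am$. Since $\Lambda$ is hereditary, only $a=0$ and $a=-1$ contribute in the range of (a). The term $a=-1$ is computed by Serre duality. This proves (a), which gives (c) and the first sentence of (b).

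Finally, $\operatorname{Ext}^j_{\mathcal C}(N[k],T_i)$ is dual to $\operatorname{Ext}^{k+1-j}_{\mathcal C}(P_i,N)$, and $|k+1-j|<m$. As $P_i$ is projective, only $a=0$ contributes. This gives $\operatorname{Hom}_\Lambda(P_i,N)$ when $j=k+1$, and zero otherwise. ∎

## Hall algebra of the $m$-cluster category

For $\eta\in\operatorname{Ext}^1_{\mathcal C}(X,Y)$, form the triangle $Y\to E_\eta\to X\xrightarrow{\eta}Y[1]$. Let $r(\eta)$ be the sum of the ranks of the two maps
$$\eta^*:\operatorname{Hom}(Y,X\oplus Y)\to\operatorname{Ext}^1(X,X\oplus Y),\qquad \eta_*:\operatorname{Hom}(E_\eta,X)\to\operatorname{Ext}^1(E_\eta,Y).$$
We define $\mathcal H=\mathcal H_m$ to have basis $x_X$ and product
$$x_Xx_Y=v^{\sigma(X,Y)}\sum_{\eta\in\operatorname{Ext}^1_{\mathcal C}(X,Y)}v^{-r(\eta)}x_{E_\eta}.$$

This is the construction of [GH], which adapts Toën's derived Hall algebra [To], though the exponent is written differently there. Gorsky and Haiden remark that associativity can be proved with three-step twisted complexes. We carry this out for our formula, so that nothing depends on a comparison of the two.

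**Proposition 1.** *$\mathcal H$ is associative, with unit $x_0$.*

*Proof.* Replace the dg category by a minimal $A_\infty$-model. The twisted complexes over this model have homotopy category $\mathcal C$ [Se, Chapter I], and their morphism complexes are finite dimensional in each degree. For twisted complexes $X,Y$, let $b(X,Y)$ be the rank of the differential from degree 0 to degree 1 in the morphism complex.

In a short exact sequence of such complexes, this rank for the middle term is the sum of the ranks for the outer terms and the rank of the connecting map $H^0\to H^1$. Let $E$ be obtained from $X\oplus Y$ by adding a cocycle $\eta$ to the differential. Applying the previous sentence once in each variable gives
$$r(\eta)=b(E,E)-b(X\oplus Y,X\oplus Y).\tag{1}$$

Now let $X,Y,Z$ be objects of the minimal model, so that $b$ vanishes between them. A triple
$$(\eta,\theta,\zeta)\in\operatorname{Ext}^1(X,Y)\times\operatorname{Ext}^1(Y,Z)\times\operatorname{Ext}^1(X,Z),\qquad\theta\eta=0,$$
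defines a twisted complex $N$ on $X\oplus Y\oplus Z$. We claim that both bracketings of $x_Xx_Yx_Z$ equal
$$v^{\sigma(X,Y)+\sigma(X,Z)+\sigma(Y,Z)}\sum_{(\eta,\theta,\zeta)}v^{-b(N,N)}x_N.\tag{2}$$

Fix $\eta$, and write $E=E_\eta$. The pairs $(\theta,\zeta)$ are the degree one cocycles from $E$ to $Z$. So each $\epsilon\in\operatorname{Ext}^1(E,Z)$ is represented by $q^{b(E,Z)}$ pairs, and $E_\epsilon\cong N$. By (1),
$$r(\eta)+r(\epsilon)=b(N,N)-b(E,Z)-b(Z,E).$$
In the morphism complex from $E$ to $Z$, the differential leaving degree $m$ is $\eta^*:\operatorname{Ext}^m(Y,Z)\to\operatorname{Ext}^{m+1}(X,Z)$. This is dual to $\eta_*:\operatorname{Hom}(Z,X)\to\operatorname{Ext}^1(Z,Y)$, so it has rank $b(Z,E)$. Since $m$ is even, it follows that
$$\sigma(E,Z)=\sigma(X,Z)+\sigma(Y,Z)+b(E,Z)-b(Z,E).$$
The exponent of $v$ attached to a triple in $(x_Xx_Y)x_Z$ is
$$\sigma(X,Y)+\sigma(E,Z)-r(\eta)-r(\epsilon)-2b(E,Z),$$
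and the last two formulas show that this is the exponent in (2). For the other bracketing, fix $\theta$ and apply the same argument to the morphism complex from $X$ to $E_\theta$. The statement about the unit is clear. ∎

The shift induces an automorphism $x_X\mapsto x_{X[1]}$ of $\mathcal H$. If $X$ and $Y$ are compatible, then $x_Xx_Y=x_{X\oplus Y}=x_Yx_X$.

Let $\xi(x_X,x_Y)$ be the *non-split part* of $x_Xx_Y$, that is, the sum of the terms with $\eta\neq0$. Extend $\xi$ bilinearly. Writing $\sigma=\sigma(X,Y)$, we have
$$x_Xx_Y-q^{\sigma}x_Yx_X=\xi(x_X,x_Y)-q^{\sigma}\xi(x_Y,x_X).\tag{3}$$

Here is the example $\Lambda=\mathbb F_q$, $m=2$. There are three indecomposables $S[k]$, for $k\in\mathbb Z/3$. Their classes $y_k$ satisfy
$$v\,y_{k+1}y_k-v^{-1}y_ky_{k+1}=v-v^{-1}.$$
After one generator is inverted, this is the equitable presentation of $U_v(\mathfrak{sl}_2)$ found by Ito, Terwilliger and Weng [ITW].

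## Products of modules

For a module $M$ and $k\in\mathbb Z$, put $u_{M[k]}=v^{\hom(M,M)}x_{M[k]}$. For $f\in\mathcal R$, put $f[k]=\sum f(N)u_{N[k]}$.

**Lemma 2.** *We have*
$$f[k]\,g[k]=v^{-\langle\gamma,\beta\rangle}(f*g)[k].\tag{4}$$
*Also, if $K$ and $Q$ denote the kernel and cokernel of $\eta$, then*
$$u_{N[1]}u_M=v^{\langle M,N\rangle-\langle N,M\rangle}\sum_{\eta\in\operatorname{Hom}(N,M)}v^{\hom(K,K)+\hom(Q,Q)-\langle Q,K\rangle}\,x_{K[1]\oplus Q}.\tag{5}$$

*Proof.* We may take $k=0$. In both products, the spaces entering the definition of $r(\eta)$ are $\operatorname{Hom}$ and $\operatorname{Ext}^1$ spaces between modules. By Lemma 1(a), we may compute $r(\eta)$ in $\mathcal D^b(\Lambda)$. There the sum $\rho(X)=\sum_{j\leq0}(-1)^j\dim\operatorname{Ext}^j(X,X)$ is finite, and the long exact sequences give
$$r(\eta)=\rho(X\oplus Y)-\rho(E_\eta).$$
For modules $A$ and $B$,
$$\rho(A[1]\oplus B)=\hom(A,A)+\hom(B,B)-\langle B,A\rangle .$$
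Now (4) follows from $\sigma(N,M)=\operatorname{ext}(M,N)-\operatorname{ext}(N,M)$. Formula (5) follows from $\sigma(N[1],M)=-\langle N,M\rangle$ and $E_\eta\cong K[1]\oplus Q$. ∎

All our relations will come from the next lemma. Put
$$A(f,g)=v^{\langle\beta,\beta\rangle+\langle\gamma,\gamma\rangle-2\langle\beta,\gamma\rangle}\sum_{N,M}f(N)g(M)\big(q^{\hom(N,M)}-1\big).$$

**Lemma 3.** *Let $\xi=\xi(f[1],g[0])$.*

(a) *If $f$ is cuspidal, only the injective maps $\eta$ in* (5) *contribute to $\xi$. If $g$ is cuspidal, only the surjective maps contribute. If both are cuspidal, then*
$$\xi=(f,g)=\sum_{N,M} f(N)g(M)\big(q^{\hom(N,M)}-1\big).$$

(b) *Suppose that $\xi$ is a multiple of $x_Z$ or of $x_{Z[1]}$, where $Z$ is a module of class $\pm(\gamma-\beta)$ with $\operatorname{Ext}^1(Z,Z)=0$. Then the multiple is $A(f,g)$. If $\xi=0$, then $A(f,g)=0$.*

*Proof.* The number of maps $N\to M$ with image $J$, kernel $K$ and cokernel $Q$, up to isomorphism, is $\varphi^N_{JK}\,|\operatorname{Aut}J|\,\varphi^M_{QJ}$. Let $J\neq0$. Summing against a cuspidal $f$ gives zero unless $K=0$. Summing against a cuspidal $g$ gives zero unless $Q=0$. When both are cuspidal, only isomorphisms remain. This proves (a).

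For (b), define a linear form $\varepsilon$ on the span of the $x_{K[1]\oplus Q}$ by requiring that it take the value 1 on each summand in (5). Then
$$\varepsilon(\xi)=v^{\langle\gamma,\beta\rangle-\langle\beta,\gamma\rangle}\sum_{N,M} f(N)g(M)\big(q^{\hom(N,M)}-1\big).$$
On $x_Z$ and $x_{Z[1]}$, its value is $v^{-\hom(Z,Z)}=v^{-\langle\gamma-\beta,\gamma-\beta\rangle}$. The quotient of these two numbers is $A(f,g)$. ∎

## Inverting a cluster

Put $t_i=x_{T_i}$. For $\lambda=\sum\lambda_i\iota_i$, write $t^\lambda=\prod t_i^{\lambda_i}$. Thus $x_{I[-1]}=t^\lambda$ if $I$ is injective of class $\lambda$, and $x_{P[m]}=t^{\nu\mu}$ if $P$ is projective of class $\mu$.

Define
$$d(X)=\sum_{i=1}^n\sum_{j=1}^m\dim\operatorname{Ext}^j_{\mathcal C}(X,T_i).$$
By Lemma 1(b), $d(T_i)=0$, and $d(M[k])=\dim M$ for $0\le k<m$. Since $d$ is subadditive on triangles, it defines an algebra filtration of $\mathcal H$.

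**Lemma 4.** *The monomials in the $t_i$ form an Ore set of non-zero-divisors. The localization $\widehat{\mathcal H}$ has a basis*
$$u_{M_{m-1}[m-1]}\cdots u_{M_1[1]}\,u_{M_0}\,t^\lambda\qquad(M_k\text{ modules},\ \lambda\in L).\tag{6}$$
*Giving this element degree $\sum\dim M_k$ defines an algebra filtration of $\widehat{\mathcal H}$.*

*Proof.* We claim that $d(E_\eta)<d(X)+d(Y)$ for every nonzero $\eta\in\operatorname{Ext}^1_{\mathcal C}(X,Y)$ in three cases.

First, let $Y=T_i$. The maps $\operatorname{Ext}^j(X,T_l)\to\operatorname{Ext}^j(E_\eta,T_l)$ are surjective for $1\leq j\leq m$, and $\eta$ lies in the kernel of one of them. Second, let $X=T_i$. This case is dual to the first. Third, let $X=N[k]$ with $k<m$, and $Y=\bigoplus_{0\le l<k}M_l[l]$. By Lemma 1(c), $\eta$ is a map $N\to M_{k-1}$. In $E_\eta$ these two modules are replaced by its kernel and cokernel, so $d$ decreases.

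In these three cases, therefore, $x_Xx_Y\equiv v^{\sigma(X,Y)}x_{X\oplus Y}$ modulo lower terms. It follows that the elements (6) with all $\lambda_i\geq0$ form a basis of $\mathcal H$ adapted to the filtration, and that the $t_i$ are non-zero-divisors.

It also follows that a monomial $t$ in the $t_i$ commutes with each $x_X$, up to a nonzero scalar and lower terms. By induction on $d$, we get $t^{d+1}y\in\mathcal Ht$ and $yt^{d+1}\in t\mathcal H$ for $y$ of degree at most $d$. This is the Ore condition, and the basis (6) follows.

Finally, left multiplication by $t_i$ is bijective on each graded piece of $\widehat{\mathcal H}$. So $t_i^{-1}$ preserves the filtration, and the filtration is multiplicative. ∎

## Relations

Say that $y\in\widehat{\mathcal H}$ has *weight* $\mu$ if $t^\lambda y=q^{\langle\mu,\lambda\rangle}yt^\lambda$ for all $\lambda$. The sum of the weight spaces is direct, because the Euler form is nondegenerate.

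The elements $f[0]$ and $f[m-1]$ need not be weight vectors. For $f$ cuspidal and $0\leq k<m$, we correct them by setting
$$f_k=f[k]-\delta_{k,0}\,\chi(f)\,t^{-\beta}-\delta_{k,m-1}\,\chi(f)\,t^{-\nu\beta}.\tag{7}$$

**Lemma 5.** *The element $f_k$ has weight $(-1)^k\beta$.*

*Proof.* Fix $i$, and let $a=\langle\beta,\iota_i\rangle$. If $0<k<m-1$, then Lemma 1(b) shows that there are no extensions between $N[k]$ and $T_i$ in either direction. The claim then follows from (3).

Let $k=0$. Then $\xi(t_i,f[0])=0$, and $\xi(f[0],t_i)$ is a shift of $\xi(f[1],x_{I_i})$. By Lemma 3(a), the latter involves only quotients of $I_i$ of class $\iota_i-\beta$. These are injective, so up to isomorphism there is at most one. Since $\hom(N,I_i)=a$, Lemma 3(b) and (3) give
$$f[0]\,t_i-q^{-a}t_i\,f[0]=(1-q^{-a})\chi(f)\,t^{\iota_i-\beta}.$$
(If there is no such quotient, then $\xi$ and its predicted coefficient both vanish.) Hence $f_0t_i=q^{-a}t_if_0$.

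Let $k=m-1$. Then $\xi(f[m-1],t_i)=0$, and $\xi(t_i,f[m-1])$ is a shift of $\xi(x_{P_i[1]},f[0])$. This involves only submodules of $P_i$, which are projective. In the same way we obtain
$$t_i\,f[m-1]-q^{-a}f[m-1]\,t_i=(1-q^{-a})\chi(f)\,t^{\iota_i-\nu\beta},$$
and hence $t_if_{m-1}=q^{-a}f_{m-1}t_i$. ∎

The next lemma is the step which produces the Cartan term in the relations. It uses both ways of lifting an extension to the derived category.

**Lemma 6.** *Let $f$ and $g$ be cuspidal, and let $c=\langle\beta,\gamma\rangle$. Then*
$$\xi(g[0],f[m-1])=\big(q^c(f,g)+(1-q^c)\chi(f)\chi(g)\big)\,t^{-\gamma-\nu\beta}.$$

*Proof.* Write $\xi$ for the left side. Suppose that $N=P\oplus N'$, with $P$ projective and both summands nonzero. Then $N$ is the only module with $\varphi^N_{PN'}\neq0$, so $f(N)=0$. An indecomposable projective $N$ contributes nothing to $\xi$, by Lemma 1(c). Every other $N$ has no projective summand, so $N[m-1]\cong(\tau N)[-1]$ in $\mathcal C$, and $\hom(\tau N,\tau N)=\hom(N,N)$.

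Put $f'=\sum f(N)e_{\tau N}$, summed over the modules without projective summands. It has degree $-\nu\beta$, and
$$\xi=\xi(g[0],f'[-1]).$$
Since $g$ is cuspidal, Lemma 3(a) shows that $\xi$ involves only objects $Q[-1]$, where $Q$ is a module of class $-\gamma-\nu\beta$.

Dually, we may discard from $g$ the modules with an injective summand, and replace each remaining $M$ by the isomorphic object $(\tau^{-1}M)[m]$. Since $f$ is cuspidal, Lemma 3(a) shows that $\xi$ involves only objects $K[m]$, where $K$ is a module.

Apart from the $T_i$, the indecomposable summands of $Q[-1]$ are modules shifted by $m-1$, while those of $K[m]$ are unshifted modules. So only sums of the $T_i$ occur in $\xi$, and the modules $Q$ which occur are injective. By Lemma 3(b), $\xi=A(g,f')\,t^{-\gamma-\nu\beta}$.

Now $\hom(M,\tau N)=\operatorname{ext}(N,M)=\hom(N,M)-c$, and $\langle\gamma,-\nu\beta\rangle=-c$. Projective modules $N$ may be restored to the sum, because they have $\operatorname{ext}(N,M)=0$. Therefore
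$$A(g,f')=v^{\langle\beta,\beta\rangle+\langle\gamma,\gamma\rangle}\sum_{N,M}f(N)g(M)\big(q^{\hom(N,M)}-q^c\big).$$
By Lemma 3(a), this equals $v^{\langle\beta,\beta\rangle+\langle\gamma,\gamma\rangle}(f,g)+(1-q^c)\chi(f)\chi(g)$. If $(f,g)\neq0$, then $\beta=\gamma$, and the power of $v$ is $q^c$. ∎

We can now state Theorem 2 in full. Relations of this shape, without the torus term, occur for derived categories in the work of Kapranov [Ka] and of Hernandez and Leclerc [HL].

**Theorem 2.** *The algebra $\widehat{\mathcal H}$ is generated by the group algebra of $L$, with basis $t^\lambda$, and by elements $f_k$ for $0\leq k<m$, depending linearly on $f\in\mathcal R$. The defining relations are:*

(R1) $\;1_k=1$ *and* $f_kg_k=v^{-\langle\gamma,\beta\rangle}(f*g)_k$;

(R2) $\;t^\lambda f_k=q^{(-1)^k\langle\beta,\lambda\rangle}f_kt^\lambda$;

(R3) *for $f,g$ cuspidal and $s=k-l>0$,*
$$f_kg_l-q^{(-1)^s\langle\beta,\gamma\rangle}g_lf_k=(f,g)\big(\delta_{s,1}-\delta_{s,m-1}\,t^{-\beta-\nu\beta}\big).$$

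*Proof.* An arbitrary homogeneous $f$ is a linear combination of products of cuspidal elements. Expand $f[k]$ accordingly, using (4) and (7). Any term containing one of the correction terms from (7) has smaller filtration degree, and has weight different from $(-1)^k\beta$. So $f[k]$ is a sum of weight vectors. We define $f_k$ to be its component of weight $(-1)^k\beta$. Then (R1) and (R2) hold, and $f_k\equiv f[k]$ modulo lower terms.

To prove (R3), let $\sigma=(-1)^s\langle\beta,\gamma\rangle$. By (3) and Lemmas 1(c), 3(a) and 6,
$$f[k]g[l]-q^\sigma g[l]f[k]=\delta_{s,1}(f,g)-\delta_{s,m-1}\big((f,g)-(1-q^\sigma)\chi(f)\chi(g)\big)t^{-\gamma-\nu\beta}.$$
Substitute (7) into the left side. By (R2),
$$f_kt^{-\gamma}=q^\sigma t^{-\gamma}f_k\quad\text{if }l=0,\qquad t^{-\nu\beta}g_l=q^\sigma g_lt^{-\nu\beta}\quad\text{if }k=m-1.$$
So the mixed terms vanish. When $s=m-1$, the two correction terms together contribute $(1-q^\sigma)\chi(f)\chi(g)t^{-\gamma-\nu\beta}$, which cancels against the same term on the right. What remains is (R3).

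Thus the algebra defined by (R1)–(R3) maps to $\widehat{\mathcal H}$. Since the cuspidal elements generate $\mathcal R$, the relations allow us to reorder any word in the generators. So this algebra is spanned by the products
$$(e_{M_{m-1}})_{m-1}\cdots(e_{M_0})_0\,t^\lambda .$$
Their images agree with the basis (6) modulo lower terms, so they also form a basis of $\widehat{\mathcal H}$. The map is therefore an isomorphism. ∎

## Quantum group

By Theorem 2, $\widehat{\mathcal H}$ is the direct sum of its weight spaces. We can therefore adjoin elements $K_\lambda$, for $\lambda\in L$, subject to
$$K_\lambda K_{\lambda'}=K_{\lambda+\lambda'},\qquad K_{2\lambda}=t^\lambda,\qquad K_\lambda y=v^{\langle\mu,\lambda\rangle}yK_\lambda\quad(y\text{ of weight }\mu).$$
This is what we mean by $\mathcal H[t_1^{\pm1/2},\dots,t_n^{\pm1/2}]$. It is the crossed product of $\widehat{\mathcal H}$ with $L$, with the central elements $K_{2\lambda}t^{-\lambda}$ set equal to 1. So it contains $\widehat{\mathcal H}$, and is free over it of rank $2^n$.

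*Proof of Theorem 1.* Let $m=2$, and make the invertible change of generators
$$f^+=f_0K_\beta,\qquad f^-=v^{-\langle\beta,\beta\rangle}f_1K_{\nu\beta}.$$
Moving the $K$'s to the right, we find that
$$f^+g^+=v^{\langle\gamma,\beta\rangle}f_0g_0K_{\beta+\gamma},\qquad f^-g^-=v^{-\langle\beta,\beta\rangle-\langle\gamma,\gamma\rangle-\langle\beta,\gamma\rangle}f_1g_1K_{\nu\beta+\nu\gamma}.$$
Thus (R1) says exactly that $f^\pm g^\pm=(f*g)^\pm$. With $c=\langle\beta,\gamma\rangle$, we also find that
$$[f^-,g^+]=v^{c-\langle\beta,\beta\rangle}\big(f_1g_0-q^{-c}g_0f_1\big)K_{\gamma+\nu\beta}.$$
Recall that $(f,g)=0$ unless $\beta=\gamma$. So (R3) says exactly that
$$[f^-,g^+]=(f,g)\big(1-K_{-2\beta-2\nu\beta}\big)K_{\beta+\nu\beta}=(f,g)\big(K_{\beta+\nu\beta}-K_{-\beta-\nu\beta}\big).$$
These, with the action of the $K_\lambda$, are the defining relations of $U(\Lambda)$. This proves the first assertion.

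By (7), the isomorphism satisfies
$$\begin{aligned}
x_{T_i}&=K_{2\iota_i},\\
x_{S_i}&=K_{-2\alpha_i}+(v_i-v_i^{-1})\,E_iK_{-\alpha_i},\\
x_{S_i[1]}&=K_{-2\nu\alpha_i}-(v_i-v_i^{-1})\,F_iK_{-\nu\alpha_i}.
\end{aligned}$$
By the quoted result (a), these elements and the $K_\lambda$ generate $U_v(\mathfrak g)$, which is everything in the representation-finite case.

By Lemma 1, the rigid indecomposables of $\mathcal C$ are the $T_i$ and the objects $M$ and $M[1]$, where $M$ is indecomposable with $\operatorname{Ext}^1_\Lambda(M,M)=0$. By the quoted result (b) and (4), their classes lie in the subalgebra generated by the $x_{T_i}$, $x_{S_i}$ and $x_{S_i[1]}$. This proves the last assertion. ∎

The formulas for $x_{S_i}$ and $x_{S_i[1]}$ are close relatives of Terwilliger's equitable generators [Te]. The twist by Cartan elements depending on the orientation is of the kind introduced by Sevostyanov [Sv].

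## Combinatorics of $m$-clusters

In this section $\Lambda$ is representation-finite, and $m$ is again any even number. By [Th, Theorem 1], and by [Z] in the non-simply laced cases, the $m$-clusters are the maximal sets of pairwise compatible indecomposables of $\mathcal C$.

*Proof of Theorem 3.* Let $\ell(X)=\sum_W\dim\operatorname{Hom}_{\mathcal C}(W,X)$, where $W$ runs over the finitely many indecomposables. If $\eta\in\operatorname{Ext}^1_{\mathcal C}(X,Y)$ is nonzero, then the inclusion of some indecomposable summand of $X$ does not lift to $E_\eta$. Hence $\ell(E_\eta)<\ell(X)+\ell(Y)$. So an ordered monomial $x_{X_1}\cdots x_{X_p}$ is a power of $v$ times $x_{X_1\oplus\dots\oplus X_p}$, plus terms with smaller $\ell$. The ordered monomials therefore form a basis.

It remains to show that, for $X$ and $Y$ indecomposable, $x_X$ and $x_Y$ commute if and only if $X$ and $Y$ are compatible. We have already seen one direction. Suppose that they are not compatible.

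Every indecomposable of $\mathcal D^b(\Lambda)$ is a shift of some $\tau^aP_i$, and $\tau\cong[m]$ in $\mathcal C$. After shifting, we may thus assume that $Y=T_i$. By Lemma 1(b), exactly one of the spaces $\operatorname{Ext}^j_{\mathcal C}(X,T_i)$ with $1\leq j\leq m$ is nonzero, so $\sigma=\sigma(X,T_i)\neq0$. By the proof of Lemma 4, the leading terms of $x_Xt_i$ and $t_ix_X$ are $v^\sigma x_{X\oplus T_i}$ and $v^{-\sigma}x_{X\oplus T_i}$. These are different. ∎

In particular, when $m=2$, the coloured almost positive roots index $\dim\mathfrak g$ elements of $U_v(\mathfrak g)$. Their ordered monomials are linearly independent, and two of them commute exactly when the roots are compatible in the sense of Fomin and Reading.
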